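\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{hyp}[subsubsection]{Hypothesis}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\F}{\mathbf F}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cV}{\mathcal V}\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}\newcommand{\fs}{\mathfrak s}\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}\newcommand{\rhobar}{\overline\rho}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Hom}{Hom}
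\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Moduli stacks of Galois representations modulo $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field, and let $\Lambda$ be an Artinian principal local
ring with residue field $\overline{\F}_p$, such as $W_n(\overline{\F}_p)$. We
show that the representations $G_K\to\GL_d(\Lambda)$ whose reduction is not
tr\`es ramifi\'ee are the points of an equidimensional algebraic stack, and we
compute its dimension. We also determine when the tr\`es ramifi\'ee
representations form a larger family. The results hold for every $d\ge2$, and for
all $K$ outside a list of eleven fields of residue characteristic $2$ or $3$.
\end{abstract}
\maketitle
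\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moduli of torsion Galois representations}
Let $K/\Q_p$ be an extension of finite degree $\nu$, let $k=\overline{\F}_p$, and
let $\eps$ be the mod $p$ cyclotomic character of $G_K$. Caraiani, Emerton, Gee
and Savitt \cite[Thm.~1.1.1]{CEGS} proved that the representations
$G_K\to\GL_2(k)$ which are not tr\`es ramifi\'ee are the $k$-points of a finite
type algebraic stack, equidimensional of dimension $\nu$. Emerton and Gee
\cite[Thm.~1.2.1]{EG} treated all representations of any dimension $d$: these are
the $k$-points of a formal algebraic stack $\cX$, and $\cX_{\red}$ is
equidimensional of dimension $\nu d(d-1)/2$. Lin \cite{Lin} has since obtained
equidimensionality results for other reductive groups.

These theorems measure the set of representations modulo $p$. In this paper we
measure the set of representations modulo $p^n$. More generally, we fix an
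Artinian local principal ideal ring $\Lambda$ of length $n$ with residue field $k$;
for example $W_n(k)$, or $k[t]/t^n$, or a quotient of a ramified extension of
$W(k)$. Greenberg \cite{Gre} showed that $\Lambda$ is the set of points of an
$n$-dimensional ring variety over $k$. Let $\mu$ be the group of $p$-power roots of
unity in $K$, and put
\[
\delta=\dim\Hom(\mu,\Lambda^\times),\qquad
D=\nu\Bigl(\frac{d(d-1)}2+(n-1)d^2\Bigr)+\delta .
\]
Thus $\delta=0$ if $\eps\ne1$ or $n=1$. If $p$ is odd, $|\mu|=p^s$ and
$\Lambda=W_n(k)$, then $\delta=\min(s,n-1)$.

Fix $d\ge2$. Let $\cB\subset\cX_{\red}$ be the set of representations whose
semisimplification is a twist of $1\oplus\eps\oplus\dots\oplus\eps^{d-1}$. We call
an irreducible component of $\cX_{\red}$ \emph{Steinberg} if $\cB$ is dense in it;
these are the components labelled by Steinberg weights in \cite[\S6.5]{EG}. Let
$\cZ$ be the union of the other components, and call $\rhobar$ \emph{tr\`es
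ramifi\'ee} if it does not lie on $\cZ$. For $d=2$ and $p$ odd this is the usual
notion, by \cite[\S8.6]{EG} and \cite[App.~A]{CEGS}.

\begin{hyp}\label{hyp}
Either $\eps\neq1$, or $\nu\ge4$, or $d=2$ and $p$ is odd.
\end{hyp}

\begin{thm}\label{thm:main}
There is an algebraic stack $\cX_\Lambda$ of finite type over $k$ whose groupoid
of $k$-points is that of the continuous representations $\rho:G_K\to\GL_d(\Lambda)$.
The $\rho$ whose reduction is not tr\`es ramifi\'ee form a closed substack
$\cZ_\Lambda$. Under Hypothesis~\ref{hyp}, the following hold.
\begin{enumerate}
\item $\cZ_\Lambda$ is equidimensional of dimension $D$.
\item If $n=1$ or $\eps^d\ne1$, then $\cX_\Lambda$ is equidimensional of dimension $D$.
\item If $n\ge2$ and $\eps^d=1$, then $\cX_\Lambda$ has dimension $D+1$.
\end{enumerate}
\end{thm}

For $n=1$, $d=2$ and $p$ odd, part~(1) is the statement of \cite[Thm.~1.1.1]{CEGS}.
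The whole case $n=1$ is due to Emerton and Gee, and is an input to our proof.
Part~(3) shows that the tr\`es ramifi\'ee representations, which are harmless modulo
$p$, really have to be removed in~(1) once $n\ge2$.

Hypothesis~\ref{hyp} always holds if $p\ge5$. Up to isomorphism, it can fail only
for $\Q_3(\zeta_3)$ and for the ten extensions of $\Q_2$ of degree at most $3$. We
do not know whether the theorem holds in the excluded cases. The hypothesis is used
only in Proposition~\ref{prop:exponent}.

\subsection{The method}
The stack $\cX_\Lambda$ is a Greenberg transform of $\cX$, and its construction is
routine (see \cite{Sur} for a general treatment of arithmetic jets of stacks). The
lower bound $D$ follows from the presentation of deformation rings given by
B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP}. The work lies in the upper bound,
because the fibres of $\cX_\Lambda\to\cX_{\red}$ jump at obstructed points. For
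$\Lambda=k[t]/t^2$, for instance, the fibre over $\rhobar$ has dimension
$\nu d^2+\dim H^2(G_K,\ad\rhobar)$.

After choosing a composition series of $\rhobar$, we may regard $\rho$ as taking
values in a parahoric subgroup. We degenerate the variety of such $\rho$ first to
equal characteristic, and then to a cone cut out by cup products. This cone serves
as our local model. We count its points by Gauss sums, whose sizes are governed by
ranks of bilinear forms on an Iwahori order. The main new ingredients are estimates
for these ranks, and an analysis of the case of equality.

Several of these ideas have precedents for surface groups. Quadratic models of
representation spaces go back to Goldman and Millson \cite{GM}. Building on
Musta\c{t}\u{a}'s work \cite{Mus}, jets and singularities of representation varieties
and of quiver moment maps were studied in characteristic zero by Aizenbud and Avni
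\cite{AA}, Budur \cite{Bud} and Vernet \cite{Ver}. Here we need sharp estimates in
characteristic $p$, for jets centred on a locus of large codimension. Yamagishi
\cite{Yam} used character sums to count $p$-extensions of local fields. Our use of
two-sided orbits is borrowed from the theory of supercharacters \cite{DI}.

\subsection{Notation and conventions}
We write $W=W(k)$, and $\varpi$ for a generator of the maximal ideal of $\Lambda$.
We fix $\gamma_0\in G_K$ whose image in $G_K^{\mathrm{ab}}$ corresponds to a
generator of $\mu$ under class field theory. Dimensions of constructible sets do not
change under perfection, and we allow $p$-power roots of coordinates when convenient.

For a representation $M$ of $G_K$ over $k$ we write $M(1)=M\otimes\eps$. Its
continuous cochains, cocycles and cohomology are $C^i(M)$, $Z^i(M)$ and $H^i(M)$, and
$h^i(M)=\dim H^i(M)$. We write $\inv:H^2(k(1))\to k$ for the invariant map. We freely
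use Tate duality and the Euler characteristic formula, which gives
\[
h^1(M)=\nu\dim M+h^0(M)+h^2(M),\qquad \dim Z^1(M)=(\nu+1)\dim M+h^2(M).
\]

\section{Moduli stacks of torsion representations}
In this section we construct $\cX_\Lambda$, bound its dimension from below, and
reduce the upper bound to the case of fixed residual constituents.

\subsection{Greenberg transforms}
We regard $\cX$ as a stack over $\Spf W$. We use the following results of
\cite[Thm.~1.2.1, \S\S3.4, 3.6, 5.1]{EG}.
\begin{itemize}
\item $\cX$ is a limit preserving Noetherian formal algebraic stack with affine
diagonal, and $\cX_{\red}$ is of finite type and equidimensional of dimension
$\nu d(d-1)/2$.
\item A $d$-dimensional representation of a finite quotient of $G_K$ over a
$W/p^a$-algebra $A$ gives an $A$-point of $\cX$. If $A$ is Artinian local with
residue field $k$, this is an equivalence of groupoids. In particular the framed
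deformation ring $R_{\rhobar}$ is versal at $\rhobar$.
\item Galois cohomology in a finite type family is computed by a perfect complex,
the Herr complex, whose $H^1$ classifies extensions.
\end{itemize}
By \cite[Lem.~4.1, Prop.~4.3]{BIP} there is a presentation
\begin{equation}\label{eq:BIP}
R_{\rhobar}\cong W[\mu][[X_1,\dots,X_r]]/(F_1,\dots,F_s),\qquad r-s=(\nu+1)d^2 .
\end{equation}

Let $R\mapsto\Lambda(R)$ be Greenberg's ring scheme, so that $\Lambda(k)=\Lambda$.
Its underlying scheme is $\mathbf A^n$. The first coordinate is a ring map
$\Lambda(R)\to R$, whose kernel is nilpotent of order bounded independently of $R$.

\begin{prop}\label{prop:stack}
There is a reduced algebraic stack $\cX_\Lambda$ of finite type over $k$ with
$\cX_\Lambda(k)=\cX(\Lambda)$, and reduction modulo $\varpi$ is induced by a morphism
$\cX_\Lambda\to\cX_{\red}$.
\end{prop}
\begin{proof}
Choose a smooth cover $U=\Spf A\to\cX$. Let $U_\Lambda(R)$ be the set of points of
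$U(\Lambda(R))$ whose image in $U(R)$ lies in $U_{\red}(R)$. Such points factor
through a fixed infinitesimal neighbourhood of $U_{\red}$. Hence $U_\Lambda$ is an
affine scheme of finite type. The same applies to $U'=U\times_{\cX}U$.

The functor $\Lambda(-)$ preserves nilpotent thickenings. So if $U\to\cX$ has
relative dimension $e$, the two maps $U'_\Lambda\to U_\Lambda$ are smooth of relative
dimension $ne$. Take $\cX_\Lambda=[U_\Lambda/U'_\Lambda]_{\red}$. Every
$\Lambda$-point of $\cX$ lifts to $U$, so $\cX_\Lambda(k)=\cX(\Lambda)$.
\end{proof}

We let $\cZ_\Lambda$ be the reduced preimage of $\cZ$. By lifting \'etale locally to
$U$, one sees that a representation of a finite quotient of $G_K$ over $\Lambda(R)$,
with $R$ reduced, defines a morphism $\Spec R\to\cX_\Lambda$.

\subsection{Versal rings and the lower bound}
\begin{prop}\label{prop:lower}
Every irreducible component of $\cX_\Lambda$ or of $\cZ_\Lambda$ has dimension at
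least $D$.
\end{prop}
\begin{proof}
Let $\cS$ be $\cX_{\red}$ or $\cZ$, and let $S$ and $S_\Lambda$ be its preimages in
$U$ and $U_\Lambda$. Let $y\in S_\Lambda(k)$ lie over $x\in S(k)$, corresponding to
$\rhobar$. The completion of $U\times_{\cX}\Spf R_{\rhobar}$ at $x$ is formally
smooth over both factors. So after replacing $U$ by $U\times\mathbf A^{d^2}$, we may
assume that $\widehat A_x$ is a power series ring over $R_{\rhobar}$ in $e-d^2$
variables, where $e$ is the relative dimension of $U$. Thus $\widehat A_x$ has a
presentation like \eqref{eq:BIP} with $r-s=\nu d^2+e$.

Let $B$ be an Artinian local $k$-algebra with residue field $k$. A $B$-point of the
completion of $S_\Lambda$ at $y$ is a local map $\widehat A_x\to\Lambda(B)$ lifting
$y$, whose reduction to $B$ is a point of $S$. As $S$ is reduced, $\mu$ maps to
$1\in B$. Such a map is therefore given by a point of $S$, a homomorphism
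$\mu\to\ker(\Lambda(B)^\times\to B^\times)$, and the remaining $(n-1)r$ coordinates of
the $X_i$. These data are subject to the vanishing of the remaining $(n-1)s$
coordinates of the $F_j$. Hence
\[
\dim_yS_\Lambda\ge(\dim\cS+e)+\delta+(n-1)(\nu d^2+e)=D+ne.\qedhere
\]
\end{proof}

\subsection{Fixing the constituents}
Let $V=(V_1,\dots,V_m)$ be a sequence of irreducible representations over $k$, of
dimensions $d_a$ with $\sum d_a=d$. Let $\cX_\Lambda(V)$ be the set of $\rho$ such
that $\rhobar$ has an increasing filtration with graded pieces $V_1,\dots,V_m$. It
is constructible, being the image of the variety $\cV_\Lambda$ of
\S\ref{ss:compare}.

The relations $V_a\cong V_b$ and $V_a\cong V_b(1)$ generate an equivalence relation
on $\{1,\dots,m\}$. We call its equivalence classes simply \emph{classes}, and write
$c=c(V)$ for their number.

\begin{lem}\label{lem:strata}
The set $\cB$ is constructible. For any constructible $\cY\subset\cX_\Lambda$,
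\[
\dim\cY\le\max_V\bigl(\dim(\cY\cap\cX_\Lambda(V))+c(V)\bigr).
\]
\end{lem}
\begin{proof}
As in \cite[Ch.~5]{EG}, we can cover $\cX_{\red}$ by the images of finitely many
varieties $S$, each carrying a family filtered by unramified twists
$\alpha_a\otimes\mathrm{ur}(u_a)$. Here the $\alpha_a$ are fixed irreducible
representations and $u:S\to(\Gm)^m$ is a morphism. Indeed, there are finitely many
irreducible representations of each dimension up to unramified twist. To add one
constituent to a family over $S$, stratify $S\times\Gm$ by affine schemes on which
the relevant Herr complex has free cohomology, and take the universal extension over
the total space of $H^1$. The first claim follows.

For the second, take the image of $\cX_\Lambda\times_{\cX_{\red}}S$ in
$\cX_\Lambda\times(\Gm)^m$, and intersect it with $\cY\times(\Gm)^m$. The resulting
sets together surject onto $\cY$. The fibre over $u$ lies in
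$\cY\cap\cX_\Lambda(V)$, where $V_a=\alpha_a\otimes\mathrm{ur}(u_a)$. Each relation
$V_a\cong V_b$ or $V_a\cong V_b(1)$ allows finitely many values of $u_a/u_b$. So the
set of $u$ with $c(V)=c$ has dimension at most $c$.
\end{proof}

\section{Linear algebra over Iwahori orders}\label{sec:linear}
This section contains the rank estimates on which the proof rests. No Galois
representations appear in it.

\subsection{Two-sided orbits}
Let $\fA\subset M_m(k[[t]])$ be the ring of matrices which are upper triangular
modulo $t$, and let $J$ be its radical. A \emph{root} is a pair of integers $(a,b)$
with $a<b$, taken up to $(a,b)\sim(a+m,b+m)$. Its \emph{height} is $b-a$. We think
of it as an interval, and order roots by inclusion.

The roots index a topological basis $E_{ab}$ of $J$: for $1\le a,b\le m$, the element
$E_{a,b+jm}$ is $t^j$ times the $(a,b)$ matrix unit. We have $E_{as}E_{sb}=E_{ab}$,
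and $E_{as}E_{s'b}=0$ if $s\not\equiv s'$. All congruences are modulo $m$.

For $A,B\subset\Z/m$, let $J_{AB}$ be the block of $J$ with rows $A$ and columns $B$.
Write $J_A=J_{AA}$, and define $\fA_A$ similarly. Our functionals always vanish on a
fixed large power of $J$, so they form finite-dimensional spaces. The \emph{support}
of $f$ is the set of roots with $f(E_{ab})\ne0$.

Let $L$ be either $J_{AB}$, or the subspace obtained from it by omitting one root of
height one. The group $\fA_A^\times\times\fA_B^\times$ acts on $L^\vee$. For
$f\in L^\vee$, let $o(f)$ be the codimension of
\[
\{X\in L: f(J_AX)=f(XJ_B)=0\}.
\]

\begin{lem}\label{lem:orbits}
Each orbit $\Omega\subset L^\vee$ contains a functional $f^\circ$ which equals $1$ on
its support, and whose support has at most one root in each row and each column. We
call these roots the \emph{arcs} of $\Omega$. The number $o(f)$ and the maximal
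roots in the support of $f$ are the same for all $f\in\Omega$, and
\[
\dim\Omega\le\#\{\text{arcs}\}+o(f).
\]
\end{lem}
\begin{proof}
A root of greatest height in the support can be used as a pivot to clear its row and
column. Repeating this gives $f^\circ$. The action rescales the coordinate at a root
and adds multiples of the coordinates at larger roots, so it preserves the maximal
roots of the support. It clearly preserves $o$.

The stabiliser of $f^\circ$ is open in the linear space of pairs $(g,g')$ with
$f^\circ(g\,\cdot)=f^\circ(\cdot\,g')$. So $\dim\Omega$ is the dimension of
$f^\circ(\fA_A\,\cdot)+f^\circ(\cdot\,\fA_B)$. The radicals contribute $o(f^\circ)$,
and the constant diagonal matrices contribute at most the number of arcs.
\end{proof}

In particular there are finitely many orbits, and maximal roots of the support are
arcs.

\subsection{The commutator form}
For $f\in J^\vee$, let $r(f)$ and $\fz(f)$ be the rank and the radical of the
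alternating form $f([X,X'])$ on $J$. Let $\tau(f)$ be the codimension of $\tr\fz(f)$
in $tk[[t]]$. These do not change if we add $\lambda\circ\tr$ to $f$, where $\lambda$
is a functional on $tk[[t]]$. We write $\deg\lambda$ for the largest $j$ with
$\lambda(t^j)\neq0$, and set $\deg0=0$.

Call $f$ \emph{normalised} if it vanishes on the last diagonal entry. Let $Y_r$ be
the closed cone of normalised $f$ with $r(f)\le r$.

\begin{prop}\label{prop:comm}
Suppose that $m\ge2$.
\begin{enumerate}
\item $Y_0$ is the $m$-dimensional space of functionals supported in height one.
\item $\dim Y_r\le m+\bigl(\frac12\min(m,5)+\frac1m\bigr)r$.
\item $\tau(f)\le r(f)/(2m-2)$, and $\tau(f)=0$ if $p\nmid m$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $r(f)\le r$ and put $\fz=\fz(f)$. We will use twice that the image in $J/\fz$ of
an isotropic subspace has dimension at most $r/2$.

\emph{Rows.} Fix $a$, and let $(a,b)$ be the longest root in the support with
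$b\not\equiv a$, if there is one. Let $s,s'$ run over the integers strictly between
$a$ and $b$ which are not congruent to $a$. The $E_{as}$ span an isotropic subspace.
The matrix $f([E_{as},E_{s'b}])=f(E_{as}E_{s'b})$ is triangular with nonzero diagonal.
So there are at most $r/2$ such $s$.

It follows that the off-diagonal parts of the elements of $Y_r$ lie in a space of
dimension at most $m+mr/2$. It also follows that off-diagonal roots in the support
have height at most $jm$ whenever $j>r/(2m-2)$. For such $j$, all diagonal matrices
divisible by $t^j$ lie in $\fz$. Since $\fz$ also contains the scalars $tk[[t]]$,
this proves~(3).

\emph{The off-diagonal part.} Let $g$ be a constant diagonal matrix with distinct
entries, and put $f'(X)=f([g,X])$. Then $f'$ is the off-diagonal part of $f$, with its
coordinates rescaled. The space $\fz_1=\{X\in\fz:Xg\in\fz\}$ has codimension at most
$2r$ in $J$. For $X,X'\in\fz_1$ we have
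\[
f(gXgX')=f(X'gXg)=f(XgX'g)=f(gX'gX),
\]
using in turn that $X'$, $Xg$ and $X$ lie in $\fz$. So $g\fz_1$ is isotropic, and
$\fz_2=\{X\in\fz_1:gX\in\fz\}$ has codimension at most $5r/2$ in $J$. For $X\in\fz_2$
and $X'\in J$ we have
\[
f'(X'X)=f(XgX')-f(XgX')=0,\qquad f'(XX')=f(X'gX)-f(X'gX)=0 .
\]
Thus $o(f')\le5r/2$. By Lemma~\ref{lem:orbits}, the off-diagonal parts of the
elements of $Y_r$ form a set of dimension at most $m+5r/2$.

\emph{The diagonal part.} Since $Y_r$ is a closed cone, the fibres of its projection
to the off-diagonal part have dimension at most that of the fibre over $0$. Let $f$ be
diagonal, with entries $\lambda_1,\dots,\lambda_m$. The pairing between the matrix
entries $(a,b)$ and $(b,a)$ is a Hankel matrix of rank $\deg(\lambda_a-\lambda_b)$. So
$r(f)=\sum_{a,b}\deg(\lambda_a-\lambda_b)$, and
$\sum_b\deg(\lambda_a-\lambda_b)\le r/m$ for some $a$. These differences determine a
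normalised $f$, so the fibre has dimension at most $r/m$. This proves~(2).

Finally, if $r=0$ then the off-diagonal support of $f$ has height one. Such
coordinates do not affect the form, so the diagonal entries of $f$ are all equal. This
gives~(1).
\end{proof}

\subsection{Paths and cycles}\label{ss:cycles}
Let $A_1,\dots,A_l$ be disjoint nonempty subsets of $\Z/m$. Consider the graph with
edges $i\to i+1$, either for $1\le i<l$ (a \emph{path}) or for $i\in\Z/l$ with
$l\geq2$ (a \emph{cycle}). For each edge choose $L_i\subset J_{A_iA_{i+1}}$ as in
Lemma~\ref{lem:orbits}, and $\theta_i\in k^\times$. For
$f=(f_i)\in\bigoplus L_i^\vee$ define
\[
\partial_f:\bigoplus J_{A_i}\to\bigoplus L_i^\vee,\qquad
(\partial_fX)_i(X')=f_i(X_iX')-\theta_if_i(X'X_{i+1}).
\]
Put $\kappa=3$ for a cycle of odd length, and $\kappa=2$ otherwise.

\begin{lem}\label{lem:colour}
We have $\sum_io(f_i)\le\kappa\rk\partial_f$.
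\end{lem}
\begin{proof}
Colour the edges with $\kappa$ colours, so that edges of the same colour have no
common vertex. The projection of $\partial_f$ to the set $I$ of edges of one colour
has rank $\sum_{i\in I}o(f_i)$.
\end{proof}

The next result will show that certain Gauss sums vanish when equality holds. We
extend $f$ by zero to $J$.

\begin{prop}\label{prop:equality}
Suppose that the graph is a cycle, that $m>2$, that the $A_i$ cover $\Z/m$, and that
$L_i=J_{A_iA_{i+1}}$. Let $\Omega=\prod\Omega_i$ be a product of orbits such that:
\begin{enumerate}
\item the arcs of each $\Omega_i$ give a bijection from $A_i$ to $A_{i+1}$;
\item $\sum o(f_i)=\kappa\rk\partial_f$ for generic $f\in\Omega$;
\item all integers inside an arc of $\Omega_i$ lie in $A_i\cup A_{i+1}$;
\item some arc has height at least $2$.
\end{enumerate}
Then there are a root $\alpha=(s,s+1)$ with $1\le s<m$, and a root $\beta$ of height
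at least $2$, with the following property. For every $f\in\Omega$, exactly one of
$f(E_\alpha E_\beta)$ and $f(E_\beta E_\alpha)$ is nonzero, and both vanish if $\alpha$
is replaced by any other root.
\end{prop}
\begin{proof}
For a colour $I$, let $\fs_I(f)$ be the kernel of the projection of $\partial_f$ to
$I$. It depends only on $(f_i)_{i\in I}$. By~(2) it equals $\ker\partial_f$ for generic
$f$. Comparing two colours, we see that it is a fixed subspace $\fs$ for generic $f$.
Then $\fs\subset\fs_I(f)$ for all $f\in\Omega$, and equality holds since the
codimension of $\fs_I(f)$ is constant.

Fix an edge $i$, and put $A=A_i$ and $B=A_{i+1}$. Write $(a,a^*)$ for the arc starting
at an integer $a$ in $A$. We claim:
\begin{itemize}
\item[$(*)$] If $(a,b)$ is in the support of some member of $\Omega_i$, and $a<a'<b$
with $a'\in A$ and $a'\not\equiv a$, then $a'^*<a^*$.
\end{itemize}
Suppose instead that $a^*<a'^*$. Take $X_i=E_{aa'}$ and
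$X_{i+1}=\theta_i^{-1}E_{a^*a'^*}$, with the other components zero. Then
$(\partial_{f^\circ}X)_i=0$, so $X\in\fs$. Hence $(\partial_fX)_i=0$ for every $f_i$ in
the linear span of $\Omega_i$. Since we can rescale rows, this span contains an $f_i$
supported in row $a$ with $f_i(E_{ab})\ne0$. But then
$(\partial_fX)_i(E_{a'b})=f_i(E_{ab})\neq0$. This proves $(*)$. The mirror statement,
about the ends of arcs, is proved in the same way.

By~(4) we can choose $i$ and a maximal arc $(a,b)$ of $\Omega_i$ of height $h\ge2$.
Suppose first that $h\equiv1$. Then $h>m$, so $l=2$ by~(3), and $|A|=m/2\geq2$ by~(1).
Choose $a'\in A$ with $a<a'<a+m$. By $(*)$ we have $a'^*<b$. The root $(a',b)$ is in
the support of $f_i^\circ((1+E_{aa'})\,\cdot)$. Applying $(*)$ to $a'<a+m<b$ gives
$b+m<a'^*$, a contradiction.

So $h\not\equiv1$. If $b-1\in A$, then $(*)$ gives $(b-1)^*<b$, which is absurd. Hence
$b-1\in B$, and in the same way $a+1\in A$. In particular $h\ge3$.

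Take $\alpha=(a,a+1)$ and $\beta=(a+1,b)$. By maximality, $(a,b)$ is the only root in
the support which extends $\beta$ to the left. A root in the support extending $\beta$
to the right would lie in a maximal arc ending after $b$. By maximality of $(a,b)$ this
arc would start at $a+1$, whereas $(a+1)^*<b$ by $(*)$. So $(\alpha,\beta)$ has the
stated vanishing property. By symmetry, so does the pair $\alpha=(b-1,b)$,
$\beta=(a,b-1)$. Since $a\not\equiv b-1$, one of the two pairs has $s\not\equiv0$.
\end{proof}

\section{Quadratic local models}
From now on we assume that $n\ge2$ and that Hypothesis~\ref{hyp} holds. In this
section we attach a quadratic cone to each sequence $V$, and estimate its dimension
using Section~\ref{sec:linear}.

\subsection{The local model}\label{ss:model}
We choose $V_a=V_b$ whenever they are isomorphic, and set $V_{a+m}=V_a$. Put
$\rho_0=\bigoplus_{a=1}^m V_a$ and $\fg_{ab}=\Hom(V_b,V_a)$. Let
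$\fh\subset\ad\rho_0\otimes k[t]/t^n$ consist of the matrices which are strictly block
upper triangular modulo $t$, and let $\fu\subset\ad\rho_0$ be its reduction. Thus $\fh$
is the sum of the $\fg_{ab}E_{ab}$ over the roots with $E_{ab}\ne0$ modulo $t^n$. Put
\[
T=(\nu+1)\dim\fh,\qquad T_1=(\nu+1)\dim\fu,\qquad w=\nu\sum_{a=1}^m\frac{d_a(d_a-1)}2 .
\]
Then
\begin{equation}\label{eq:D}
D=\nu\dim\fh+w+\delta .
\end{equation}

When $\eps=1$ we need one more equation, which will come from the determinant. Define
$\ell:Z^1(\fh)\to tk[t]/t^n$ by $\ell(\xi)=\tr\xi(\gamma_0)$. If $\ell\ne0$ then $\ell$
is surjective, and we put $\Delta=\ell$.

Suppose that $\ell=0$. Let $\eta:G_K\to\F_p$ be the Kummer character with
$\inv(\eta\cup\chi)=\chi(\gamma_0)$ for all $\chi\in H^1(k)$. It is nonzero, because a
generator of $\mu$ is not a $p$th power in $K$. By duality, $\ell=0$ implies that $\eta$
dies in each $H^1(\fg_{aa})$. So there are $N_a\in\fg_{aa}$ with
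$\gamma N_a\gamma^{-1}=N_a+\eta(\gamma)$. We may replace $N_a$ by its semisimple part.
As $V_a$ is irreducible, the eigenvalues form one coset of $\F_p$, which we may take to
be $\F_p$. We take $N_a=N_b$ when $V_a=V_b$, and put $N=\bigoplus N_a$. The eigenspaces
of $\ad N$ give a $G_K$-stable $\F_p$-grading of each $\fg_{ab}$, with pieces of
dimension $d_ad_b/p$.

Extend $\inv$ from $Z^2(k)$ to a functional $\phi$ on $C^2(k)$. The functional
$\chi\mapsto\chi(\gamma_0)-\phi(\eta\cup\chi)$ on $C^1(k)$ kills cocycles, so it equals
$\phi'(d\chi)$ for some functional $\phi'$. Put $\phi_0(b)=\phi'(\tr b)-\phi(\tr Nb)$.
Since $d\tr(N\xi)=\eta\cup\tr\xi+\tr(Nd\xi)$, we have
\begin{equation}\label{eq:phi0}
\tr\xi(\gamma_0)=\phi_0(d\xi)\qquad\text{for all }\xi\in C^1(\ad\rho_0).
\end{equation}
We extend these maps $t$-linearly, and put
$\Delta(\xi)=\tr\bigwedge^2\xi(\gamma_0)-\phi_0(\xi\cup\xi)$.

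\begin{lem}\label{lem:polar}
If $\ell=0$, the polar form of $\Delta$ on $Z^1(\fh)$ is $\inv\tr([N,x]\cup y)$.
\end{lem}
\begin{proof}
Put $u(\gamma)=y(\gamma)x(\gamma)$. As $\tr x(\gamma_0)=0$, the polar form is
\[
-\tr u(\gamma_0)-\phi_0(x\cup y+y\cup x)=-\phi_0(du+x\cup y+y\cup x).
\]
The last cochain is $(\gamma,\gamma')\mapsto[x(\gamma),\gamma y(\gamma')]$, which has
trace zero. Now use $\tr(N[X,X'])=\tr([N,X]X')$.
\end{proof}

\begin{defn}
The \emph{local model} $\cQ$ is the variety of $\xi\in Z^1(\fh)$ such that
$\xi\cup\xi=0$ in $H^2(\fh)$ and, if $\eps=1$, such that $\Delta(\xi)=0$. For
$1\le a<m$, let $x_a\in H^1(\fg_{a,a+1})$ be the class of the component of $\xi$ at the
root $(a,a+1)$. Let $\cQ^\circ\subset\cQ$ be the open set where all the $x_a$ are nonzero.
\end{defn}

\begin{defn}
We call $V$ \emph{balanced} if $\eps^d=1$ and $\rho_0\in\cB$. In that case $m=d$, $c=1$
and $w=0$. A balanced $V$ is a \emph{Steinberg string} if $V_a\cong V_{a+1}(1)$ for all $a$.
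\end{defn}

\subsection{Gauss sums}
Let $Q:M\to M'$ be a quadratic map of vector spaces over $\F_q$, and let $U\subset M$ be
the complement of finitely many linear subspaces. For a nontrivial additive character
$\psi$ we have
\begin{equation}\label{eq:count}
\#\{\xi\in U:Q(\xi)=0\}=q^{-\dim M'}\sum_{f\in M'^\vee}S_f,\qquad
S_f=\sum_{\xi\in U}\psi(fQ(\xi)).
\end{equation}
Let $R$ be the rank of the polar form of $fQ$. If $U=M$, expanding $|S_f|^2$ gives
$|S_f|\le q^{\dim M-R/2}$. The same bound holds for the sum over any subspace, since in
codimension $j$ the rank drops by at most $2j$. By inclusion and exclusion,
$S_f=O(q^{\dim M-R/2})$ in general.

We apply this to $\cQ$ and $\cQ^\circ$, over finite fields large enough that all our data
are defined. We take $M=\ker\ell$ if $\eps=1$, and $M=Z^1(\fh)$ otherwise. We take
$M'=H^2(\fh)$, with the extra summand $tk[t]/t^n$ if $\eps=1$ and $\ell=0$. So
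$\dim M-\dim M'$ is $T$ if $\eps\ne1$, and is $T-(n-1)$ if $\eps=1$.

The group $H^2(\fg_{ab})$ vanishes unless $V_a\cong V_b(1)$. In that case it is a line,
and each pairing $H^1(\fg_{as})\times H^1(\fg_{sb})\to H^2(\fg_{ab})$ is perfect. We may
thus view $f\in H^2(\fh)^\vee$ as a functional on $J$. It is a sum of functionals $f_C$
on $J_C$, one for each class $C$. The polar form
\[
B_f(x,y)=f(x\cup y+y\cup x)
\]
factors through $H^1(\fh)$. It pairs the block $(C,C')$ only with the block $(C',C)$.

Write $m_C=|C|$. Let $d_C$ be the common dimension of the $V_a$ with $a\in C$, and let
$w_C=\nu m_Cd_C(d_C-1)/2$. We will partition the functionals $f$ into finitely many
irreducible locally closed \emph{strata} $Y$, on which all the ranks, degrees and
two-sided orbits that appear are constant. To each stratum we attach an exponent $e(Y)$
such that
\begin{equation}\label{eq:contrib}
Y\text{ contributes }O(q^{T+e(Y)})\text{ to the right side of \eqref{eq:count}.}
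\end{equation}
If $\eps\ne1$, we simply take $e(Y)=\dim Y-\frac12\rk B_f$.

Suppose that $\eps=1$. We identify $H^2(\fg_{aa})$ with $k$ by $\inv\tr$. Graded
commutativity gives
\begin{equation}\label{eq:tensor}
B_f(xX,yX')=\inv\tr(x\cup y)\,f([X,X'])\qquad(X\in J_{CC'},\ X'\in J_{C'C}).
\end{equation}
Each $J_C$ is the radical of an Iwahori order of size $m_C$. Write
$f_C=f_C^\natural+\lambda_C\circ\tr$ with $f_C^\natural$ normalised. Adding one $\lambda$
to all the $\lambda_C$ does not change $B_f$, and there are $q^{n-1}$ choices of
$\lambda$. So we fix a class $C_1$, stratify only the $f$ with $\lambda_{C_1}=0$, and count
these translates in the contribution of $Y$. Let $\sigma_{CC'}$ be the rank of $f([X,X'])$
on $J_{CC'}\times J_{C'C}$. Put $\iota=1$ if $\ell=0$, and $\iota=0$ otherwise. Define
\[
e(Y)=\dim Y+\iota+\sum_C\Bigl(\tau(f_C)-\frac{\nu+2}2\,r(f_C)\Bigr)
-\nu\sum_{\{C,C'\}}\sigma_{CC'},
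\]
where the last sum is over unordered pairs of distinct classes.

\begin{lem}
The estimate \eqref{eq:contrib} holds when $\eps=1$.
\end{lem}
\begin{proof}
By \eqref{eq:tensor}, $B_f$ has rank at least
$R=(\nu+2)\sum r(f_C)+2\nu\sum\sigma_{CC'}$. Its radical contains
$H^1(\fg_{aa})\otimes\fz(f_C)$ for $a\in C$. So if $\ell\ne0$, the sum of $\ker\ell$ and
the radical has codimension at most $\sum\tau(f_C)$. The rank on $\ker\ell$ is then at
least $R-2\sum\tau(f_C)$, as required.

If $\ell=0$, we must also sum over functionals $\lambda'$ on $tk[t]/t^n$, adding the polar
form of $\lambda'\Delta$ to $B_f$. For both forms, the degree zero part of $H^1(\fh)$ is
orthogonal to the parts of nonzero degree. In degree zero the new form vanishes, by
Lemma~\ref{lem:polar}. There $B_f$ still has rank at least $R$, because $d_Cd_{C'}/p\ge1$.
On the nonzero degrees of a single diagonal block $H^1(\fg_{aa})\otimes tk[t]/t^n$, the
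form $B_f$ vanishes, and the new form has rank at least $2(\deg\lambda'-1)$. We conclude
since $\sum_{\lambda'}q^{1-\deg\lambda'}=O(q)$.
\end{proof}

\begin{prop}\label{prop:exponent}
If $V$ is not balanced then $e(Y)\le m-c+w$. If $V$ is balanced then $e(Y)\le d$.
\end{prop}
\begin{proof}
\emph{The case $\eps=1$.} Let $Y_C$ be the image of $Y$ under $f\mapsto f_C^\natural$.
Consider the integer
\[
e_C=\dim Y_C+\tau(f_C)-\tfrac{\nu+2}2\,r(f_C).
\]
If $m_C=1$ then $e_C=0$. If $m_C\ge2$ and $r(f_C)>0$, then $e_C\le m_C-1$ by
Proposition~\ref{prop:comm}. Indeed, if $\nu\ge4$ we use
\[
\frac{\min(m_C,5)}2+\frac1{m_C}+\frac1{2m_C-2}<3\le\frac{\nu+2}2 .
\]
If $d=2$ and $p$ is odd, we use $\tau=0$ and $\frac32<2\le\frac{\nu+2}2$. Hence always
$e_C\le m_C$, with equality only if $m_C\ge2$ and $Y_C$ is dense in $Y_0$.

If $d_C>1$ then $w_C\ge2$, so $e_C+1\le m_C-1+w_C$. This absorbs $\iota$, since $\iota=1$
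forces every $d_C>1$. Call $C$ \emph{critical} if $d_C=1$ and $e_C=m_C$, and let $c'$ be
the number of critical classes. We obtain
\[
e(Y)\le m-c+w+c'+\sum_{C\ne C_1}(\deg\lambda_C-\nu\sigma_{CC_1}).
\]
The two matrix entries joining the last elements of $C$ and $C_1$ show that
$\sigma_{CC_1}\ge\deg\lambda_C$. So every term of the sum is at most $0$.

Suppose that $C$ is critical and $C'\ne C$. An integer $s$ in $C'$ lies between consecutive
integers $a<b$ in $C$, and $f([E_{as},E_{sb}])=f(E_{ab})$ is generically nonzero. So
$\sigma_{CC'}\ge1$. Here $d\ge3$, so $\nu\ge4$. Thus a term of the sum is at most $-2$ if
$C$ or $C_1$ is critical, and the sum is at most $-c'$ if $c\ge2$. If $c=c'=1$ then $V$ is
balanced. The proposition follows in this case.

\emph{The case $\eps\neq1$.} Let $Y_C$ be the image of $Y$ under $f\mapsto f_C$. Let $R_C$
be the rank of $B_f$ on the block $(C,C)$, and put $e_C=\dim Y_C-R_C/2$. The distinct
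representations in $C$ can be listed as $S_1,\dots,S_l$, with $S_i\cong S_{i+1}(1)$ for
$i<l$. We first show that $e_C\le m_C$.

Suppose that there is an isomorphism $P:S_1\to S_1(1)$, so that $l=1$. Let $j>1$ be the
order of $\eps$. Then $P^j$ is scalar, and $G_K$ permutes the $j$ eigenspaces of $P$
transitively. So conjugation by $P$ decomposes $\ad S_1$ into $G_K$-stable eigenspaces
$\fg^\theta$, for $\theta^j=1$, each of dimension $d_C^2/j\ge2$. For
$x\in H^1(\fg^\theta)$ we have
\[
B_f(xX,yX')=\inv\tr(Px\cup y)\,\bigl(f(XX')-\theta^{-1}f(X'X)\bigr).
\]
Let $r_\theta$ be the rank of the second factor on $J_C$. Then $R_C\ge2r_1+2r_\theta$ for any
$\theta\ne1$. An $X$ in the left kernels for both $1$ and $\theta$ satisfies
$f(XJ_C)=f(J_CX)=0$. So $o(f_C)\le R_C/2$, and $e_C\le m_C$ by Lemma~\ref{lem:orbits}.

Otherwise the sets $A_i=\{a:V_a=S_i\}$ form a path or a cycle as in \S\ref{ss:cycles}, and
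$f_C=(f_i)$. For each edge, $H_i=H^1(\Hom(S_{i+1},S_i))$ is dual to both $H^1(\ad S_i)$ and
$H^1(\ad S_{i+1})$. These spaces have dimension $\nu d_C^2+1$. This number is at least
$\kappa$, because a cycle of characters of $G_{\Q_p}$ has even length $p-1$. The dualities
identify the $H^1(\ad S_i)$ along the edges. For a cycle, choose a basis in which the
resulting automorphism of $H^1(\ad S_1)$ is triangular. Then the pairing $B_f$ between the
isotropic spaces
\[
\bigoplus H^1(\ad S_i)\otimes J_{A_i}\qquad\text{and}\qquad\bigoplus H_i\otimes J_{A_iA_{i+1}}
\]
is block triangular, with $\nu d_C^2+1$ diagonal blocks of the form $\partial_{f_C}$. The sum
of these two spaces is orthogonal to the remaining summands of the block $(C,C)$. Write
$R_C=R'_C+R''_C$ accordingly. Then $R'_C$ is even, and $R'_C/2\ge\sum o(f_i)$ by
Lemma~\ref{lem:colour}. By Lemma~\ref{lem:orbits}, $e_C$ is at most the total number of arcs.
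This is at most $m_C$, and at most $m_C-1$ for a path.

Call $C$ \emph{critical} if $d_C=1$ and $e_C>m_C-1$. Every other class has
$e_C\le m_C-1+w_C$. For a critical class, the inequalities above show the following.
\begin{itemize}
\item[$(\dagger)$] The graph is a cycle, and $Y_C$ is dense in a product $\Omega$ of orbits
whose arcs give bijections $A_i\to A_{i+1}$. Moreover $R'_C/2=\sum o(f_i)$ and $R''_C\le1$.
\end{itemize}
In particular, if $c=1$ and the class is critical then $V$ is balanced. This settles the case
$c=1$.

Let $c\ge2$, and let $R_{CC'}$ be the rank of the pairing between the blocks $(C,C')$ and
$(C',C)$. Then
\[
e(Y)=\sum e_C-\Bigl(\sum\dim Y_C-\dim Y+\sum_{\{C,C'\}}R_{CC'}\Bigr).
\]
We must show that the bracket is at least the number of critical classes. If $C$ is critical,
then by $(\dagger)$ every integer $s$ outside $C$ lies inside a root $(a,b)$ in the support of
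$f_C$. As $a\not\equiv b$, the form $B_f$ pairs the summands at $(a,s)$ and $(s,b)$
nontrivially. So $R_{CC'}\ge1$ for all $C'\ne C$.

This suffices unless $c=2$, both classes are critical, and $\dim Y=\dim Y_C+\dim Y_{C'}$. In
that case the closure of $Y$ contains $Y_C\times\{0\}$. There the pairing is a direct sum of
nonzero pairings indexed by $s\in C'$. By semicontinuity $R_{CC'}\ge m_{C'}\ge2$ on $Y$, as
required.
\end{proof}

\subsection{Dimensions of local models}
\begin{prop}\label{prop:model}
If $V$ is not balanced then $\dim\cQ\le T+m-c+w$. If $V$ is balanced then $\dim\cQ\le T+d$,
and each of the following subsets of $\cQ$ has dimension less than $T+d$:
\begin{enumerate}
\item the locus $x_a=0$, if $\eps=1$ or $V_a\not\cong V_{a+1}$;
\item $\cQ^\circ$, if $V$ is not a Steinberg string;
\item the set of $\xi\in\cQ^\circ$ whose reduction modulo $t$ lies in a given closed set
$S_0$ of dimension less than $T_1+d-1$, if $V$ is a Steinberg string.
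\end{enumerate}
\end{prop}
\begin{proof}
The first two bounds follow from \eqref{eq:contrib}, Proposition~\ref{prop:exponent} and the
Lang--Weil estimates. Let $V$ be balanced.

We first prove~(1) for $\eps\ne1$. The locus $x_a=0$ is the product of a line of coboundaries
and the cone attached to the algebra obtained from $\fh$ by omitting the root $(a,a+1)$. This
omission leaves the $J_{A_i}$ unchanged, and Lemmas~\ref{lem:orbits} and~\ref{lem:colour} allow
it in the $L_i$. So the bound $e_C\le d$ still holds, while $T$ drops by $\nu+1$. The locus
therefore has dimension at most $T+d-\nu$.

Next suppose that $\eps\ne1$ and $d=2$. Then $V$ is a Steinberg string, and only~(3) remains.
Let $h_1,h_2$ be the diagonal and $x,y$ the off-diagonal entries of the class of $\xi$. The
equations are $(h_1-h_2)\cup x=(h_1-h_2)\cup y=0$. They are invariant under $\GL(H^1(k))$,
acting dually on $H^1(\eps)$, and this group is transitive on the nonzero values of $x_1$. So
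all fibres of $\cQ^\circ$ over the open set $x_1\ne0$ of $Z^1(\fu)$ have the same dimension. As
$\dim Z^1(\fu)=T_1+1$, this gives~(3).

We may now assume that $\eps=1$ or $d>2$. Consider a stratum with $e(Y)=d$. If $\eps=1$, it is
supported in height one. If $\eps\ne1$ and it is not supported in height one, then
Proposition~\ref{prop:equality} applies. Indeed, its conditions~(1) and~(2) follow from
$(\dagger)$, for any one of the diagonal blocks. A failure of its condition~(3) would give a
nonzero pairing between the isotropic summands at two roots $(a,s)$ and $(s,b)$, and hence
$R_C''\ge2$. With $\alpha=(s,s+1)$ and $\beta$ as in that proposition, the component of $\xi$ at
$\beta$ enters $f(\xi\cup\xi)$ only through a perfect pairing with $x_s$. Summing over this
component shows that $S_f=0$ when we count $\cQ^\circ$.

So only strata supported in height one can contribute to $\#\cQ^\circ(\F_q)$ with exponent $d$.
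Such a stratum has dimension $d$, and exists only if $V$ is a Steinberg string. This
proves~(2). For a Steinberg string there are $q^d$ functionals supported in height one, so
\[
\#\cQ^\circ(\F_q)\le q^{T+d}\bigl(1+O(q^{-1/2})\bigr).
\]
Thus $\cQ^\circ$ has at most one component of dimension $T+d$. If $\eps=1$, the same argument
applies to all of $\cQ$.

We now locate this component. Let $\cQ_1^\circ$ be the variety of $\xi\in Z^1(\fu)$ with
$\xi\cup\xi=0$ in $H^2(\fu)$ and all $x_a\ne0$. It is nonempty: since $h^1(\eps)\ge2$, we can
successively choose nonzero $x_a$ with $x_a\cup x_{a+1}=0$. The $d-1$ equations of height one
vanish identically. So every component of $\cQ_1^\circ$ has dimension at least $T_1+d-1$.

The map $\cQ^\circ\to\cQ^\circ_1$ has a section, given by constant cocycles. Among the equations
of its fibres, the one at the root $(d,d+1)$ vanishes identically. If $\eps=1$, the $n-1$
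equations $\inv\tr(\xi\cup\xi)=0$ also hold identically on $\ker\ell$. For $p$ odd this follows
from graded commutativity. For $p=2$ the left side is $(\tr\xi)(-1)^2$, where $\tr\xi$ is viewed
as a character of $K^\times$, and $-1\in\mu$. Counting equations, every fibre has dimension at
least $T-T_1+1$.

Hence the preimage of $\cQ_1^\circ\setminus S_0$ has dimension $T+d$, and is open. It therefore
meets the unique component of that dimension. This proves~(3), and also~(1) for $\eps=1$.
\end{proof}

\section{Dimensions of Galois moduli stacks}
We now compare $\cX_\Lambda(V)$ with the local model, and prove Theorem~\ref{thm:main}.

\subsection{Degeneration to the local model}\label{ss:compare}
Let $\cV_\Lambda$ be the set of $\rho:G_K\to\GL_d(\Lambda)$ whose reduction is block upper
triangular with diagonal blocks $V_1,\dots,V_m$. On $\ker\rho_0$, these take values in a fixed
nilpotent group of finite $p$-power exponent. The maximal pro-$p$ quotient of $\ker\rho_0$ is
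finitely generated, so they all factor through one finite quotient $\Gamma$ of $G_K$. Thus
$\cV_\Lambda$ is an affine variety over $k$. We again write $x_a\in H^1(\fg_{a,a+1})$ for the
successive extension classes of $\rhobar$.

Let $G\subset\GL_d(\Lambda)$ consist of the matrices whose reduction is block upper triangular
with scalar diagonal blocks. It has dimension $m+\dim\fh$. The morphism
\begin{equation}\label{eq:flags}
[\cV_\Lambda/G]\to\cX_\Lambda
\end{equation}
is representable, with image $\cX_\Lambda(V)$. The points of its fibre over $\rho$ are the
filtrations of $\rhobar$ with graded pieces $V_1,\dots,V_m$. If all the $x_a$ are nonzero, then
$\rhobar$ is uniserial and the fibre is a point.

\begin{lem}\label{lem:degen}
Consider polynomials $P_i(x,y)$, where the variables $x$ have weight $0$ and the variables $y$
have positive integer weights. Suppose that $P_i$ is the sum of a homogeneous polynomial $P_i'$
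of weight $w_i$, possibly zero, and terms of smaller weight. For each $x$, the zero set of the
$P_i(x,\cdot)$ has dimension at most that of the zero set of the $P_i'(x,\cdot)$.
\end{lem}
\begin{proof}
Let $Z$ be a component of the first set, and let $\Gm$ act with the given weights. The closure of
$\{(u,u\cdot y):u\in\Gm,\ y\in Z\}$ is irreducible of dimension $\dim Z+1$, and contains the
origin. Its intersection with $u=0$ has dimension $\dim Z$, and the $P'_i$ vanish on it.
\end{proof}

By applying Frobenius, the lemma extends to polynomials in $p$-power roots of the variables.

\begin{prop}\label{prop:compare}
Let $S\subset\cV_k$ be constructible, and let $\Sigma$ be a constructible set of tuples
$x=(x_a)$. There is a closed $S_0\subset Z^1(\fu)$ with $\dim S_0\le\dim S$ such that
\[
\dim\{\rho\in\cV_\Lambda:\rhobar\in S,\ x\in\Sigma\}\le
\delta+\dim\{\xi\in\cQ:\xi\bmod t\in S_0,\ x\in\Sigma\}.
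\]
\end{prop}
\begin{proof}
The element $z=\det\rho(\gamma_0)$ varies in a variety of dimension $\delta$. So we may fix $z$
and prove the inequality without the term $\delta$.

We first pass to equal characteristic. Write $\Lambda=W[t]/(t^n,p-tF(t))$ with $F\in W[t]$. For a
perfect $k$-algebra $R$ and $u\in R$, put
\[
\Lambda_u(R)=W(R)[t]/\bigl(t^n,\ p-[u]tF([u]t)\bigr).
\]
Each element is uniquely of the form $\sum_{i<n}[y_i]t^i$. The digits of a sum or product are
universal polynomials in $p$-power roots of $u$ and of the digits of the two terms. For $v\in R$,
the map $t\mapsto[v]t$ is a ring homomorphism $\Lambda_u(R)\to\Lambda_{uv}(R)$. So the $j$th digit
is homogeneous of weight $j$, if $u$ has weight $1$ and $y_i$ has weight $i$.

Now $\Lambda_1(k)=\Lambda$ and $\Lambda_0(k)=k[t]/t^n$. Apply Lemma~\ref{lem:degen} to the digits
of the equations $\rho(\gamma\gamma')=\rho(\gamma)\rho(\gamma')$, for $\gamma,\gamma'\in\Gamma$, and
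of $\det\rho(\gamma_0)=z$. The variables of weight $0$ are the entries of $\rhobar$. We may
therefore assume that $\Lambda=k[t]/t^n$ and $z=1$.

Write $\rho=(1+\xi)\rho_0$, where $\xi$ is a cochain on $\Gamma$ with values in $\fh$. The
equations become
\[
d\xi+\xi\cup\xi=0,\qquad\det(1+\xi(\gamma_0))=1 .
\]
Give weight $h-1$ to the coordinates of $\xi$ at a root of height $h$. The classes $x_a$ depend
only on variables of weight $0$. Each component of each equation is homogeneous for the height,
and a monomial of height $h$ and degree $j$ has weight $h-j$. So the terms of highest weight are
those of lowest degree.

From the first equation we obtain the top form $d\xi$. We may also apply to it a linear map
$C^2(\fh)\to H^2(\fh)$, chosen root by root, which sends each cocycle to its class. This gives
homogeneous quadratic equations, which say that $\xi\cup\xi=0$ in $H^2(\fh)$ when $\xi$ is a
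cocycle. If $\eps=1$ and $\ell\ne0$, the second equation has top form $\tr\xi(\gamma_0)$. If
$\eps=1$ and $\ell=0$, we first subtract $\phi_0(d\xi+\xi\cup\xi)$ from it. By \eqref{eq:phi0} the
result has top form $\Delta(\xi)$.

Finally, adjoin all the polynomials vanishing on $S$. Their top forms define the special fibre of
a flat family with general fibre $\overline S$, so they cut out a set $S_0\subset Z^1(\fu)$ of
dimension at most $\dim S$. A second application of Lemma~\ref{lem:degen} completes the proof.
\end{proof}

\subsection{Equidimensionality}
\begin{prop}\label{prop:upper}
If $V$ is not balanced, then $\dim\cX_\Lambda(V)\le D-c$. If $V$ is balanced, then
$\dim\cX_\Lambda(V)\le D$ and $\dim(\cZ_\Lambda\cap\cX_\Lambda(V))\le D-1$.
\end{prop}
\begin{proof}
By \eqref{eq:D} we have $\delta+T+m+w-\dim G=D$. So the first two bounds follow from
\eqref{eq:flags} and Propositions~\ref{prop:model} and~\ref{prop:compare}.

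Let $V$ be balanced. The locus $x_a=0$ in $\cV_\Lambda$ has image of dimension at most $D-1$. If
$V_a\not\cong V_{a+1}$, this follows from Proposition~\ref{prop:model}(1). If
$V_a\cong V_{a+1}$, it holds because the fibres of \eqref{eq:flags} then contain a $\mathbf P^1$
of filtrations. By Proposition~\ref{prop:model}(2), it remains to treat the locus where all
$x_a\ne0$, for a Steinberg string.

The constructible set $\cB$ is dense in no component of $\cZ$. So $\cZ\cap\cB$ has dimension at
most $\nu\dim\fu-1$. Unramified twisting preserves $\cZ\cap\cB$, and only finitely many twists
preserve $\rho_0$. Hence $\cZ\cap\cX_k(V)$ has dimension at most $\nu\dim\fu-2$. Let
$S\subset\cV_k$ be the set of $\rhobar$ which lie on $\cZ$ and have all $x_a\ne0$. By
\eqref{eq:flags} for $\Lambda=k$,
\[
\dim S\le(\nu\dim\fu-2)+(d+\dim\fu)=T_1+d-2.
\]
We conclude by Propositions~\ref{prop:compare} and~\ref{prop:model}(3).
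\end{proof}

\begin{prop}\label{prop:excess}
If $V$ is a Steinberg string, then $\dim\cX_\Lambda(V)=D$.
\end{prop}
\begin{proof}
Let $H\subset\GL_d(\Lambda)$ consist of the matrices with unipotent upper triangular reduction. Let
$G_K$ act on it through the Teichm\"uller lift of $\rho_0$. Then $\cV_\Lambda=Z^1(G_K,H)$. The
determinant and the entries of height one give a surjection
\[
H\to(1+\varpi\Lambda)\times k(1)^d.
\]
The cocycles with values in the target form a group variety of dimension
\[
(\nu+1)(n-1)+\delta+(\nu+2)d .
\]

The height filtration on the kernel is central in $H$. Its graded pieces are representations $M$ of
$G_K$ over $k$, of total dimension $\dim\fh-(n-1)-d$. The obstruction to lifting a cocycle through
the piece $M$ is given by $h^2(M)$ functions. Where they vanish, the lifts form a torsor under
$Z^1(M)$. So each step raises the dimension at the trivial cocycle by at least $(\nu+1)\dim M$. It
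follows that $\dim\cV_\Lambda\ge T+d+\delta$.

By Propositions~\ref{prop:compare} and~\ref{prop:model}(1), each locus $x_a=0$ has smaller
dimension. Away from these loci the fibres of \eqref{eq:flags} are points. Hence
$\dim\cX_\Lambda(V)\ge D$, and Proposition~\ref{prop:upper} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stacks were constructed in Proposition~\ref{prop:stack}. If $n=1$ then
$\cX_\Lambda=\cX_{\red}$, and the result is \cite[Thm.~1.2.1]{EG}. Let $n\ge2$.

By Lemma~\ref{lem:strata} and Proposition~\ref{prop:upper}, we have $\dim\cZ_\Lambda\le D$ and
$\dim\cX_\Lambda\le D+1$. If $\eps^d\ne1$ then no $V$ is balanced, so $\dim\cX_\Lambda\le D$.
Together with Proposition~\ref{prop:lower}, this proves~(1) and~(2).

If $\eps^d=1$, then $V=(\eps^{d-1},\dots,\eps,1)$ is a Steinberg string. Twisting by Teichm\"uller
lifts of unramified characters gives a map $\Gm\times\cX_\Lambda(V)\to\cX_\Lambda$, which has finite
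fibres and preserves automorphism groups. By Proposition~\ref{prop:excess} its image has dimension
$D+1$. This proves~(3).
\end{proof}

\end{document}
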